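\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{warn}{Warning}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\title{On the sharp conservative pasting lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a local perturbation of a volume preserving system can be pasted to it conservatively. We also determine the least $C^{r,\alpha}$ size of such a pasting, up to a factor that does not depend on the region where it takes place. The results hold for vector fields and for diffeomorphisms, in every class from $C^1$ to $C^\infty$, the integer classes included, with no loss of regularity and no connectedness assumption. The same construction gives localized smoothing on arbitrary open sets, a conservative Whitney extension theorem and a linearized Franks lemma in all these classes.
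\end{abstract}

\maketitle

\section{Introduction}

\subsection{Continuous-time dynamics}

Perturbation arguments for incompressible flows repeatedly lead to the same question:

\emph{When can a divergence-free perturbation given on part of the manifold be completed to a global one, and how large must the global one be?}

Let $X$ be a divergence-free vector field on a closed manifold $M$, let $U\subsetneq M$ be an open neighbourhood of a compact set $K$, and let $Y$ be a divergence-free field on $U$. A \emph{pasting} of $Y$ to $X$ is a vector field on $M$ equal to $Y$ near $K$ and to $X$ near $U^c$. A cut-off function produces a pasting $W$, but it creates sources and sinks in the transition region $\Omega=U\setminus K$. To obtain a conservative pasting, fluid must be carried from the sources to the sinks without leaving $\Omega$.

The technique goes back to Arbieto and Matheus \cite{AM}, and Delay \cite{DE} treats the gluing of smooth fields with equal fluxes. The reference statement is due to Teixeira \cite[Theorems 1 and 3]{T1}: if $U\setminus K$ is connected, there is a conservative pasting $Z$, as regular as $X$ and $Y$, with
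\[
\|Z-X\|_{r,\alpha}\le C(r,K,U)\,\|Y-X\|_{r,\alpha;U}.
\]
He shows by examples that connectedness cannot simply be dropped. His constant grows exponentially with the number of cubes used to cover the transition region, whereas the lower bound he records is $d^{-r}$, where $d=\dist(K,U^c)$.

We find the true size of the best pasting. Let $\delta$ be the distance to the complement of $\Omega$. A field of unit $C^{r,\alpha}$ norm that vanishes outside $\Omega$ is $O(\delta^{r+\alpha})$. Its flux across a hypersurface $\Gamma$ is therefore at most a multiple of $\int_\Gamma\delta^{r+\alpha}$. Let $\Lambda$ be the worst ratio between the net source enclosed by a hypersurface and this capacity. Theorem \ref{th1} says that these bottlenecks are the only price of being conservative:

\medskip
\noindent(Sharp Conservative Pasting Lemma). \emph{For arbitrary $K$ and $U$, a conservative pasting exists if and only if $\Lambda<\infty$. If $W$ is a nearly optimal non-conservative pasting, the least $C^{r,\alpha}$ distance from $X$ to a conservative one is comparable to $\|W-X\|_{r,\alpha}+\Lambda$, with constants depending only on $M$ and $r$.}
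\medskip

For vector fields the existence criterion is a routine extension of the known argument. The new point is the two-sided estimate, uniform in $K$ and $U$. Three further results come with it.
\begin{enumerate}
\item Optimal constant (Corollary \ref{c1}): across a collar of width $d$, the best constant has order exactly $d^{-r-\alpha-1}$.
\item Localized smoothing (Theorem \ref{th4}): a divergence-free field can be smoothed in an arbitrary open set while being kept unchanged outside it. This was left as a conjecture in \cite[Footnote 3]{T1}.
\item Extension (Theorem \ref{th5}): we characterize the jets of conservative systems on an arbitrary closed set.
\end{enumerate}

\subsection{Discrete-time dynamics}

For diffeomorphisms, a cut-off produces a $C^r$ map whose Jacobian is only $C^{r-1}$. The usual way to recover the lost derivative is the theorem of Dacorogna and Moser \cite{DM}, with the control of support added in \cite{T2,KN}. This needs a H\"older exponent $0<\alpha<1$. No such gain is available in the integer classes, and for $r=1$ it is false \cite{BK,MC}.

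Accordingly, Teixeira \cite[Section 1.2]{T1} announces a pasting lemma for diffeomorphisms in H\"older classes and leaves the $C^r$ case open. He proves a linearized Franks lemma for $0<\alpha<1$ and for $C^\infty$, and asks about $C^k$, $k\ge2$. Statements on pasting near a point with $C^1$-closeness appear in \cite{AM} and \cite[Lemma 2.8]{LY}; they too rest on \cite{DM}. In class $C^1$ the difficulty can be bypassed by Avila's localized smoothing \cite[Theorem 7]{AV}, as in \cite[Theorem 3.1]{BCF}. That theorem does not preserve higher regularity at the boundary of the smoothed set.

We prove the sharp pasting lemma for diffeomorphisms in all classes (Theorem \ref{th2}). In particular, the $C^r$ pasting lemma holds for every integer $r\ge1$, with a linear bound (Theorem \ref{th3}). The three results listed above also hold for diffeomorphisms, and so does the linearized Franks lemma in every class (Theorem \ref{th6}).

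The proof never solves a Jacobian equation with rough data. We first smooth the map inside $\Omega$, at a scale comparable to $\delta$. The resulting volume defect is smooth, and it is the divergence of a field that is rough but very small. That field tells us how much volume to exchange between neighbouring Whitney cubes. What remains is a smooth problem in each cube.

Several ingredients are borrowed. The smoothing is Whitney's \cite{WH} and the final correction is Moser's flow \cite{MO}. The idea of working on Whitney cubes, and of consulting the unsmoothed map so that all decisions stay local, is Avila's \cite{AV}. The exchanges are measured with Whitney's elementary forms $\psi_i\,d\psi_l-\psi_l\,d\psi_i$. Whitney covers are used to extend divergence-free fields from Lipschitz domains in \cite{GS}. For the splitting of a divergence over Whitney cubes and its duality with weighted Poincar\'e inequalities see \cite{DMRT}, and for continuous max-flow min-cut duality see \cite{ST}.

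\section{Conservative pasting, extension and localized smoothing}

\noindent\textbf{Convention.} $M$ is a closed connected oriented $C^\infty$ manifold of dimension $n\ge2$, with a smooth volume form $\omega$ and associated measure $\mu$. We embed $M$ in some $\R^N$, give it the induced Riemannian distance, and regard vector fields and maps into $M$ as $\R^N$-valued functions. The nearest point projection $\pi$ onto $M$ is smooth on a $2\epsilon_M$-neighbourhood of $M$. Diffeomorphisms preserve orientation, and $Jw$ is defined by $w^*\omega=(Jw)\omega$. \emph{Conservative} means $Jw=1$ or $\dv W=0$, and is indicated by a subscript $\mu$.

The class of the systems is $C^{s,\beta}$ and closeness is measured in $C^{r,\alpha}$, where
\[
r\in\mathbb Z^+,\quad r\le s\in\mathbb Z^+\cup\{\infty\},\quad \alpha,\beta\in[0,1],\quad \kappa:=r+\alpha\le s+\beta .
\]
Here $C^{s,0}=C^s$ and $C^{\infty,\beta}=C^\infty$; the norms are defined in Section \ref{s51}. Throughout, $\Omega\subset M$ is an arbitrary open set and
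\[
E=M\setminus\Omega,\qquad \delta(x)=\min\{1,\dist(x,E)\}.
\]
Divergences of non-smooth fields are taken in the sense of distributions. The letter $C$ denotes constants that may change from line to line.

\begin{defn}
Let $\theta$ be a continuous function with compact support in $\Omega$. Its \emph{bottleneck constant} $\Lambda_\kappa(\theta,\Omega)\in[0,\infty]$ is the infimum of the numbers $\lambda>0$ such that
\[
\Big|\int_\Omega\theta\phi\,d\mu\Big|\le\lambda\int_\Omega\delta^\kappa|\nabla\phi|\,d\mu\qquad\text{for all }\phi\in C^\infty(\Omega).
\]
\end{defn}

Taking $\phi$ close to the indicator function of a region gives the ratio described in the Introduction. By Lemma \ref{dual}, $\Lambda_\kappa(\theta,\Omega)$ is finite exactly when $\theta$ has zero integral on each component of $\Omega$.

\begin{defn}
Consider a $C^{s,\beta}$ vector field or diffeomorphism of $M$ that is conservative near $E$. A \emph{correction} of it is a conservative vector field, respectively diffeomorphism, of class $C^{s,\beta}$ that agrees with it near $E$.
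\end{defn}

When $\Omega=U\setminus K$, the corrections of any one pasting are precisely the conservative pastings.

\begin{thm}[Sharp pasting of vector fields]\label{th1}
There is $C=C(M,r)$ with the following property. Let $X\in\X^{s,\beta}_\mu(M)$, let $W\in\X^{s,\beta}(M)$ be conservative near $E$, and put $\Lambda=\Lambda_\kappa(\dv W,\Omega)$.
\begin{enumerate}
\item $W$ has a correction if and only if $\int_O\dv W\,d\mu=0$ for each component $O$ of $\Omega$.
\item In that case it has a correction $Z$ with
$\|Z-X\|_{r,\alpha}\le C\big(\|W-X\|_{r,\alpha}+\Lambda\big)$.
\item Every correction $Z$ satisfies $\Lambda\le C\|Z-W\|_{r,\alpha}$.
\end{enumerate}
\end{thm}

\begin{thm}[Sharp pasting of diffeomorphisms]\label{th2}
Given $L$, there are $C,\epsilon>0$, depending only on $M,r,L$, with the following property. Let $f\in\Diff^{s,\beta}_\mu(M)$ satisfy $\|f\|_{r,\alpha}\le L$, let $w\in\Diff^{s,\beta}(M)$ be conservative near $E$, and put $\Lambda=\Lambda_\kappa(Jw-1,\Omega)$.
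\begin{enumerate}
\item $w$ has a correction if and only if $\mu(w(O))=\mu(O)$ for each component $O$ of $\Omega$.
\item If $\|w-f\|_{r,\alpha}+\Lambda\le\epsilon$, it has a correction $h$ with
\[
\|h-f\|_{r,\alpha}\le C\big(\|w-f\|_{r,\alpha}+\Lambda\big).
\]
\item If $h$ is a correction and $\|w-f\|_{r,\alpha},\|h-f\|_{r,\alpha}\le\epsilon$, then $\Lambda\le C\|h-w\|_{r,\alpha}$.
\end{enumerate}
\end{thm}

\begin{rem}
The constants do not depend on $\Omega$, $s$, $\alpha$ or $\beta$, and part (1) requires no closeness. Part (3) shows that (2) is optimal. Indeed, choose $W$ so that $\|W-X\|_{r,\alpha}$ is at most twice its infimum over all pastings. Then every conservative pasting $Z$ satisfies
\[
\|W-X\|_{r,\alpha}+\Lambda\le(2+3C)\|Z-X\|_{r,\alpha}.
\]
The same holds for diffeomorphisms within distance $\epsilon$ of $f$.
\end{rem}

\begin{warn}
Theorem \ref{th2} does not say that every positive $C^{s-1}$ function is locally the Jacobian of a $C^s$ map. The proof uses in an essential way that the density to be removed is already the Jacobian of the $C^s$ map $w$.
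\end{warn}

We now deduce the pasting lemma in its customary form. Fix $K\subset U\subsetneq M$ and a smooth $\xi:M\to[0,1]$, equal to $1$ near $K$ and compactly supported in $U$. Given $Y$ or $g$ on $U$, the standard pastings are
\begin{equation}\label{std}
W=X+\xi(Y-X),\qquad w=\pi\big(f+\xi(g-f)\big).
\end{equation}

\begin{thm}[$C^{s,\beta}$ pasting with $C^{r,\alpha}$-closeness]\label{th3}
There is an open set $U_0$ with $K\subset U_0\subset U$, and there are $C,\epsilon>0$ depending only on $M,r,K,U,L$, such that the following holds. Let $f\in\Diff^{s,\beta}_\mu(M)$ satisfy $\|f\|_{r,\alpha}\le L$, and let $g:U\to M$ be a conservative $C^{s,\beta}$ map with $\|g-f\|_{r,\alpha;U}\le\epsilon$. Suppose that $\mu(w(O))=\mu(O)$ for each component $O$ of $U\setminus K$. (This is necessary for a conservative pasting to exist, and automatic if $U\setminus K$ is connected.) Then there is $h\in\Diff_\mu^{s,\beta}(M)$ such that:
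\begin{enumerate}
\item $h=g$ in $U_0$;
\item $h=f$ near $U^c$;
\item $\|h-f\|_{r,\alpha}\le C\|g-f\|_{r,\alpha;U}$.
\end{enumerate}
Unless $r=s$ and $\alpha=\beta>0$, one may also require $h$ to be $C^\infty$ near every point where it agrees with neither $f$ nor $g$. The same is true for vector fields, under the condition in Theorem \ref{th1}(1) and with no $L$ or $\epsilon$.
\end{thm}

\begin{proof}
Put $e=\|g-f\|_{r,\alpha;U}$; we may assume $e>0$. By (N1) and (N2) of Section \ref{s51}, $\|w-f\|_{r,\alpha}\le Ce$, and $w$ is a diffeomorphism if $\epsilon$ is small. The function $\theta=Jw-1$ satisfies $|\theta|\le Ce$ and $\int_M\theta\,d\mu=0$. It is supported in the compact set $S=\overline{\{0<\xi<1\}}\subset U\setminus K$. This and Theorem \ref{th2}(1) justify the sentence in parentheses.

Take the set $G\supset S$ given by Lemma \ref{dual}(1), and an open set $\Omega'$ with $G\Subset\Omega'\Subset U\setminus K$. That lemma gives $\Lambda_\kappa(\theta,\Omega')\le Ce$. Apply Theorem \ref{th2}(2) to $\Omega'$, and let $U_0=\operatorname{int}\{\xi=1\}\setminus\overline{\Omega'}$.

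For the last assertion on $h$ we may assume $s<\infty$. Apply Theorem \ref{th4} below to $h$ and $\Omega'$. Apart from the excluded case, convergence in $C^s$ and boundedness in $C^{s,\beta}$ imply convergence in $C^{r,\alpha}$, by interpolation. So (3) survives with $C+1$ in place of $C$. For vector fields use Theorem \ref{th1} in the same way.
\end{proof}

\begin{cor}[The optimal constant for a collar]\label{c1}
Let $K\ne M$ be a compact $n$-submanifold with smooth connected boundary $\Sigma$, and let $U$ be its open $d$-neighbourhood, with $d$ small. Then every conservative $C^{s,\beta}$ field $Y$ on $U$ has a conservative pasting $Z$ to $X$ with
\[
\|Z-X\|_{r,\alpha}\le C\,d^{-r-\alpha-1}\|Y-X\|_{r,\alpha;U},
\]
where $C$ is independent of $d$. The same holds for diffeomorphisms, if $g$ is close enough to $f$. In neither case can the power of $d$ be improved.
\end{cor}

\begin{proof}
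Use normal coordinates $(y,t)\in\Sigma\times(0,d)$ on $\Omega=U\setminus K$. Take $\xi=\xi_0(t/d)$, where $\xi_0=1$ on $[0,\frac13]$ and $\xi_0=0$ on $[\frac23,1]$. Let $e$ be the norm of $Y-X$ or $g-f$ on $U$. The pastings \eqref{std} are within $Cd^{-\kappa}e$ of $X$ or $f$ in $C^{r,\alpha}$. The defect $\theta$, equal to $\dv W$ or $Jw-1$, has zero integral and is bounded by $Ce/d$. It is supported in $S=\Sigma\times[d/3,2d/3]$, where $\delta\ge d/3$. Rescaling $t$ shows that the $L^1$ Poincar\'e inequality holds on $S$ with a constant independent of $d$. Hence
\[
\Big|\int\theta\phi\,d\mu\Big|\le\frac{Ce}{d}\int_S|\nabla\phi|\,d\mu\le\frac{Ce}{d^{\kappa+1}}\int_\Omega\delta^\kappa|\nabla\phi|\,d\mu ,
\]
and part (2) of Theorems \ref{th1} and \ref{th2} gives the upper bound.

For the lower bound take $X=0$ and a field $Y\in\X^\infty_\mu(M)$ that is not everywhere tangent to $\Sigma$. Choose $\phi_0\in C^\infty(\Sigma)$ with $\int_\Sigma\phi_0\,\iota_Y\omega=1$ and put $\phi(y,t)=\phi_0(y)$. As $d\to0$ we have $|\int\phi\dv W\,d\mu|\to1$, while $\int\delta^\kappa|\nabla\phi|\,d\mu\le Cd^{\kappa+1}$. So $\Lambda\ge d^{-\kappa-1}/C$. Since $\|W\|_{r,\alpha}\le Cd^{-\kappa}$, Theorem \ref{th1}(3) gives $\|Z\|_{r,\alpha}\ge d^{-\kappa-1}/C$ for every conservative pasting $Z$.

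For diffeomorphisms take $f=\Id$ and let $g$ be the time-$\tau$ map of $Y$. For fixed $d$ and $\tau\to0$ we have $Jw-1=\tau\dv W+O(\tau^2)$, and we conclude in the same way from Theorem \ref{th2}(3).
\end{proof}

\subsection{Conservative localized smoothing and extension}

\begin{thm}[Localized smoothing]\label{th4}
Let $s<\infty$, $f\in\Diff^{s,\beta}_\mu(M)$, and let $\Omega\subset M$ be any open set. There is a sequence $h_m\in\Diff^{s,\beta}_\mu(M)$ such that:
\begin{enumerate}
\item $h_m$ is $C^\infty$ in $\Omega$ and $h_m=f$ in $E$;
\item $h_m\to f$ in $C^s$, and $h_m$ is bounded in $C^{s,\beta}$.
\end{enumerate}
The same is true for vector fields.
\end{thm}

The case $\Omega=M$ is due to Zuppa \cite{ZU} for vector fields, and to Zehnder \cite{ZE} and Avila \cite{AV} for diffeomorphisms. The case of $C^1$ diffeomorphisms is essentially \cite[Theorem 7]{AV}. For vector fields, \cite[Theorem 5]{T1} covers the interior and the collars of a submanifold with connected $C^3$ boundary.

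\begin{defn}
A bounded measurable vector field $v$ on $\Omega$ is \emph{flat} if $|v|=O(\delta^{s+\beta})$ and $|v|=o(\delta^s)$, uniformly as $\delta\to0$. For $s=\infty$ we require $|v|=O(\delta^k)$ for every $k$.
\end{defn}

\begin{thm}[Conservative Whitney extension]\label{th5}
Let $E\subset M$ be any closed set and $w\in\Diff^{s,\beta}(M)$. Some $h\in\Diff^{s,\beta}_\mu(M)$ has the same $s$-jet as $w$ at every point of $E$ if and only if $Jw=1$ on $E$ and $Jw-1$ is, in $\Omega$, the divergence of a flat field. The same is true for a vector field $W$, with $\dv W$ in place of $Jw-1$.
\end{thm}

\subsection{Conservative pasting: proofs of Theorems \ref{th1}, \ref{th2}, \ref{th4} and \ref{th5}}

(\emph{Preview}). Lemma \ref{dual} turns the bottleneck inequality into a merely bounded field $v$ that carries the volume defect and is $O(\delta^\kappa)$. The next proposition, proved in Section \ref{s3}, turns such a field into a correction with full regularity.

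\begin{prop}\label{core}
Let $w\in\Diff^{s,\beta}(M)$ satisfy $Jw=1$ on $E$, and let $v$ be a flat field with $\dv v=Jw-1$ in $\Omega$. Then there is $h\in\Diff_\mu^{s,\beta}(M)$ that is $C^\infty$ in $\Omega$ and has the same $s$-jet as $w$ on $E$. Moreover:
\begin{enumerate}
\item[(a)] There are $C_0,\epsilon_0>0$, depending only on $M$ and $r$, such that if $|v|\le\lambda\delta^\kappa$ with $\lambda>0$ and $e:=\|w-\Id\|_{r,\alpha}+\lambda\le\epsilon_0$, then one can take $\|h-\Id\|_{r,\alpha}\le C_0e$.
\item[(b)] If $v=0$ and $s<\infty$, one can take $h$ arbitrarily $C^s$-close to $w$, within a fixed bounded subset of $C^{s,\beta}$.
\end{enumerate}
The same is true for a vector field $W$, with $\dv W$ in place of $Jw-1$, with $0$ in place of $\Id$, and with no restriction on $e$.
\end{prop}

We also need two elementary facts.

\begin{fact}\label{f1}
Let $w_0,w_1:M\to M$ be $C^1$ maps with $\|w_0\|_1,\|w_1\|_1\le L$ and $|w_1-w_0|\le\epsilon_M$. Then $Jw_1-Jw_0=\dv H$ for a continuous field $H$ with $|H|\le C(M,L)|w_1-w_0|$ pointwise.
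\end{fact}

Indeed, put $w_t=\pi(w_0+t(w_1-w_0))$ and define $H$ by
\[
\iota_H\omega=\int_0^1\omega\big(\partial_tw_t,Dw_t(\cdot),\dots,Dw_t(\cdot)\big)\,dt.
\]
For smooth maps the claim is the homotopy formula, and it passes to $C^1$ limits.

\begin{fact}\label{f2}
If two diffeomorphisms $w,h$ agree near $E$, then $w(O)=h(O)$ for each component $O$ of $\Omega$.
\end{fact}

This is clear if $E=\emptyset$. Otherwise $O$ has a boundary point in $E$, so $w(O)$ and $h(O)$ are components of $M\setminus w(E)$ with a common point.

\begin{proof}[Proof of Theorem \ref{th2}]
The condition in (1) is necessary by Fact \ref{f2}. Suppose that it holds. Then $\Lambda<\infty$, because $\int_O(Jw-1)\,d\mu=\mu(w(O))-\mu(O)$. Fix $\lambda>\Lambda$. Lemma \ref{dual}(2) gives a field $v$ with compact support in $\Omega$, with $\dv v=Jw-1$ and $|v|\le\lambda\delta^\kappa$.

Let $E'=\{\dist(\cdot,E)\le t\}$, with $t>0$ so small that $Jw=1$ on $E'$ and $\delta\ge2t$ on $\supp v$. The function $\delta'$ associated with $E'$ satisfies $\delta'\ge\delta/2$ on $\supp v$. So $v$ is flat relative to $E'$ and $|v|\le2^\kappa\lambda(\delta')^\kappa$. Proposition \ref{core}, applied to $E'$, gives a correction. This proves (1).

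For (2) put $e=\|w-f\|_{r,\alpha}+\Lambda$. If $e=0$, take $h=f$. Otherwise take $\lambda=2e$ above, and consider $\widetilde w=w\circ f^{-1}$, the closed set $f(E')$ and the field $f_*v$. By (N1) and (N2), $\|\widetilde w-\Id\|_{r,\alpha}\le Ce$. As $f$ is conservative, $\dv f_*v=J\widetilde w-1$. As $f$ is bi-Lipschitz with constants depending only on $M$ and $L$, we have $|f_*v|\le Ce\widetilde\delta^\kappa$, where $\widetilde\delta$ is associated with $f(E')$. For $\epsilon$ small, Proposition \ref{core}(a) gives a conservative $\widetilde h$, equal to $\widetilde w$ on $f(E')$, with $\|\widetilde h-\Id\|_{r,\alpha}\le Ce$. Then $h=\widetilde h\circ f$ is a correction of $w$. Since $h-f=(\widetilde h-\Id)\circ f$, the estimate follows from (N1).

For (3), Taylor's formula at a nearest point of $E$ gives $|h-w|\le C\|h-w\|_{r,\alpha}\delta^\kappa$. By Fact \ref{f1}, $Jw-1=\dv H$, where $H$ obeys the same bound and has compact support in $\Omega$. Integrating by parts against $\phi$ gives (3).
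\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Replacing $W$ by $W-X$, we may assume $X=0$. If $Z$ is a correction, then $H=W-Z$ has compact support in $\Omega$ and $\dv H=\dv W$. This gives the necessity in (1) and, as above, (3). The sufficiency in (1) and part (2) follow from Lemma \ref{dual}(2) and Proposition \ref{core}, applied to $E'$ as above.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th4} and \ref{th5}]
Theorem \ref{th4} is Proposition \ref{core}(b), and the sufficiency in Theorem \ref{th5} is the first assertion of that proposition. For the necessity in the case of vector fields, if $Z$ is the conservative extension then $v=W-Z$ is flat by Taylor's formula.

Now let $h$ be a conservative diffeomorphism with the same $s$-jet as $w$ on $E$. Clearly $Jw=1$ on $E$. Choose a smooth $\chi:M\to[0,1]$, equal to $1$ near $E$ and to $0$ where $\delta\ge t$, with $|\nabla\chi|\le C/t$. Since $h-w=o(\delta)$ and $D(h-w)=o(1)$, the map $w'=\pi(w+\chi(h-w))$ tends to $w$ in $C^1$ as $t\to0$. Fix $t$ so small that $w'$ is a diffeomorphism and Fact \ref{f1} applies to $w,w'$.

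As $w'=h$ near $E$, Fact \ref{f2} and Lemma \ref{dual} give $Jw'-1=\dv v'$ with $v'$ bounded and compactly supported in $\Omega$. By Fact \ref{f1}, $Jw-Jw'=\dv H$ with $|H|\le C|h-w|$, so $H$ is flat. Take $v=v'+H$.
\end{proof}

\section{Linear bounds on $C^{r,\alpha}$ norms}\label{s3}

In this section we prove Proposition \ref{core}. Put $u=w-\Id$, or $u=W$ in the case of vector fields. The construction has two parameters $\eta\in(0,1]$ and $\sigma\in(0,\infty]$, which are chosen in Section \ref{s33}. We work at the scale
\[
\rho=\min\{\eta,\delta\},
\]
using the cover of $\Omega$ by balls $B_i\subset Q_i$, with centres $x_i$, and the functions $\psi_i,b_i$ of Section \ref{s52}. We write $\rho_i=\rho(x_i)$. The symbol $|F|_j$ denotes the pointwise size of the derivatives of $F$ of order at most $j$.

\subsection{Smoothing}

Let $P_i:Q_i\to\R^N$ be the Taylor polynomial of $u$ at $x_i$, in the chart of $Q_i$, of degree $r$ if $\rho_i\ge\sigma$ and of degree $s$ if $\rho_i<\sigma$. When $s=\infty$, the latter means $P_i=u$. Using two degrees keeps the constants in (a) independent of $s$. Define
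\[
u_1=\sum_i\psi_iP_i\ \text{ in }\Omega,\qquad u_1=u\ \text{ in }E .
\]
This function is $C^\infty$ in $\Omega$.

\begin{defn}
Let $k$ be an integer with $1\le k\le s$, and let $a:[0,1]\to[0,\infty)$ be concave and nondecreasing, with $a(1)\ge\|u\|_k$. The pair $(k,a)$ is a \emph{control} if on every $B_i$
\begin{equation}\label{ctl}
\begin{aligned}
|P_i-u|_j&\le a(\rho)\rho^{k-j}&&(0\le j\le k),\\
|P_i|_j&\le a(\rho)\rho^{k-j}&&(j=k+1,\,k+2).
\end{aligned}
\end{equation}
The control is \emph{full} if in addition $|v|\le a(\rho)\rho^k$ in $\Omega$.
\end{defn}

By concavity $a(1)\le a(\rho)/\rho$, and $a(\rho)$ is comparable to $a(\rho_i)$ on $Q_i$. We shall use two controls.

\medskip
\noindent\textbf{(I) The regularity control.} Let $s<\infty$. Take a concave nondecreasing modulus of continuity $\varpi$ for the derivatives of order $s$ of $u$, with $\varpi(t)\ge t$ and $\varpi(0^+)=0$. If $\beta>0$, take it to be a multiple of $t^\beta$. When $\rho_i<\sigma$, Taylor's formula and the bound $|P_i|_{s+2}\le C\|u\|_s$ give \eqref{ctl} with $k=s$ and $a=A\varpi$, for some $A$ independent of $\eta$. Only finitely many $i$ have $\rho_i\ge\sigma$, and enlarging $A$ takes care of them. Since $v$ is flat, a further enlargement makes the control full, while keeping
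\[
a(0^+)=0,\qquad a(t)=O(t^\beta).
\]
If $\sigma=\infty$, the control before this last enlargement is independent of $\eta$, and it is already full when $v=0$.

If $s=\infty$, the same reasoning shows that for every $k$ there is a full control $(k,A_kt)$.

\medskip
\noindent\textbf{(II) The size control.} \emph{Assume $|v|\le\lambda\delta^\kappa$, take $\eta=1$, and let $e>0$ be as in (a). If $\sigma$ is small enough, then $(r,Cet^\alpha)$ is a full control, with $C=C(M,r)$.}

Indeed, the Taylor polynomial $T_i$ of degree $r$ satisfies \eqref{ctl} for this pair. It remains to consider the case $s>r$, $\rho_i<\sigma$. Separating the homogeneous term of degree $r+1$ from the rest, we get on $B_i$
\[
|P_i-T_i|_j\le\big(C|D^{r+1}u(x_i)|+A\rho\big)\rho^{r+1-j}\qquad(0\le j\le r+2),
\]
where $A$ depends on $u$ but not on $i$. We need the factor in parentheses to be at most $Ce\rho^{\alpha-1}$. If $\alpha<1$, this holds for small $\rho$ because the factor is bounded. If $\alpha=1$, it holds for small $\rho$ because $|D^{r+1}u|\le C\|u\|_{r,1}$. This proves (II).

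\begin{lem}\label{smooth}
For any control $(k,a)$ we have in $\Omega$, with $C=C(M,k)$,
\begin{equation}\label{u1}
\begin{aligned}
|u_1-u|_j&\le Ca(\rho)\rho^{k-j}&&(0\le j\le k),\\
|u_1|_j&\le Ca(\rho)\rho^{k-j}&&(j=k+1,\,k+2).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The first line is the Leibniz rule applied to $u_1-u=\sum\psi_i(P_i-u)$. For the second, fix $x\in B_i$ and write $u_1=P_i+\sum_l\psi_l(P_l-P_i)$ near $x$. Only indices $l$ with $x\in B_l$ contribute at $x$. For these, \eqref{ctl} gives $|P_l-P_i|_j\le2a(\rho)\rho^{k-j}$ at $x$ for all $j\le k+2$. Apply the Leibniz rule again.
\end{proof}

By control (I) and Lemma \ref{glue}, $u_1$ is of class $C^{s,\beta}$ on $M$ and has the same $s$-jet as $u$ on $E$. Set
\[
w_1=\pi(\Id+u_1),\quad\theta_1=Jw_1-1,\qquad\text{or}\qquad W_1=\Pi u_1,\quad\theta_1=\dv W_1,
\]
where $\Pi(x)$ is the orthogonal projection onto $T_xM$. In the case of diffeomorphisms we assume from now on that
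\begin{equation}\label{ass}
|u_1-u|\le\epsilon_M/C,\qquad w_1\text{ is a diffeomorphism},\qquad Jw_1\ge m,
\end{equation}
for some $0<m\le1$. Here $C=C(M)\ge1$ is such that $|w_1-w|\le C|u_1-u|$. These conditions are arranged in Section \ref{s33}.

\subsection{Correcting the volume}

By Fact \ref{f1}, $Jw_1-Jw=\dv H$ with $|H|\le C|u_1-u|$. For vector fields take $H=W_1-W$. In both cases
\[
\theta_1=\dv v_1\ \text{ in }\Omega,\qquad v_1:=v+H .
\]
The field $v_1$ is small but rough. We replace it by a smooth one.

The function $\psi_i\theta_1$ need not have zero integral, and $v_1$ tells us where to send the excess. Put
\[
F_{il}=\int_\Omega\big(\psi_i\,d\psi_l(v_1)-\psi_l\,d\psi_i(v_1)\big)\,d\mu .
\]
Then $F_{il}=-F_{li}$, and $F_{il}=0$ unless $B_i$ meets $B_l$. Since $\sum_l\psi_l=1$,
\[
\sum_lF_{il}=-\int d\psi_i(v_1)\,d\mu=\int\psi_i\theta_1\,d\mu .
\]
Therefore the functions
\[
\vartheta_i=\psi_i\theta_1-\frac12\sum_lF_{il}\,(b_i+b_l)\in C_c^\infty(Q_i)
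\]
have zero integral. By antisymmetry, $\sum_i\vartheta_i=\theta_1$ in $\Omega$. Let $V_i\in C_c^\infty(Q_i)$ be the solution of $\dv V_i=\vartheta_i$ given by Lemma \ref{cube}(2), rescaled to $Q_i$. The locally finite sum
\[
V=\sum_iV_i
\]
is $C^\infty$ in $\Omega$ and satisfies $\dv V=\theta_1$ there. For diffeomorphisms, put also
\[
\zeta_t=-\frac{V}{1+t\theta_1}\qquad(0\le t\le1).
\]
Extend $V$ and $\zeta_t$ by zero to $E$. None of these objects depends on a choice of control.

\begin{lem}\label{corr}
For any full control $(k,a)$ we have in $\Omega$
\[
|V|_j,\ |\zeta_t|_j\le Ca(\rho)\rho^{k-j}\qquad(0\le j\le k+1).
\]
The constant depends only on $M$ and $k$ and, for diffeomorphisms, on $m$ and an upper bound for $a(1)$.
\end{lem}

\begin{proof}
(a) \emph{We claim that $|\theta_1|_{k+1}\le Ca(\rho)\rho^{-2}$.} For vector fields this is immediate from \eqref{u1}. For diffeomorphisms, fix a compactly supported smooth $n$-form $\widetilde\omega$ on $\R^N$ equal to $\pi^*\omega$ on the $\epsilon_M$-neighbourhood of $M$. Then $w_1^*\omega=(\Id+u_1)^*\widetilde\omega$. So in charts $\theta_1=\Theta(x,z)$, where $z=(u_1,Du_1)$ and $\Theta$ is a fixed smooth function with $\Theta(x,0)=0$. By \eqref{u1} and $\|u\|_k\le a(1)$,
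\[
|z|_{k-1}\le Ca(1),\qquad|z|_k\le Ca(\rho)\rho^{-1},\qquad|z|_{k+1}\le Ca(\rho)\rho^{-2}.
\]
Each derivative of $\theta_1$ of order at most $k+1$ is a sum of terms of the following form: a bounded coefficient times a nonempty product of derivatives of $z$, whose orders (possibly zero) add up to at most $k+1$. A factor of order at most $k-1$ is both $O(1)$ and $O(a(\rho)/\rho)$. There is at most one factor of order $\ge k$, except when $k=1$ and there are two factors of order $1$. In that case their product is $O(a(\rho)^2\rho^{-2})$. The claim follows.

(b) By \eqref{u1} and fullness, $|v_1|\le Ca(\rho)\rho^k$. Lemma \ref{cube}(1), rescaled to $Q_i$, gives for $j\le k+1$
\[
\rho_i^{\,j}\sup_{Q_i}|\theta_1|_j\le C\Big(\rho_i^{k+1}\sup_{Q_i}|\theta_1|_{k+1}+\rho_i^{-1}\sup_{Q_i}|v_1|\Big)\le Ca(\rho_i)\rho_i^{k-1}.
\]

(c) We have $|F_{il}|\le C\rho_i^{n-1}\sup_{B_i}|v_1|\le Ca(\rho_i)\rho_i^{n+k-1}$. With (b) and the bounds on $\psi_i$ and $b_l$, this gives $|\vartheta_i|_j\le Ca(\rho_i)\rho_i^{k-1-j}$ for $j\le k+1$. Returning from the unit cube to $Q_i$ multiplies the solution of the divergence equation by the side of $Q_i$. Hence $|V_i|_j\le Ca(\rho_i)\rho_i^{k-j}$. The cubes have bounded overlap, so the estimate for $V$ follows.

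(d) By (b) and $k\ge1$, we have $|\theta_1|_j\le C\rho^{-j}$ for $j\le k+1$. Also $1+t\theta_1\ge m$. Hence $|(1+t\theta_1)^{-1}|_j\le C\rho^{-j}$, and the Leibniz rule gives the estimate for $\zeta_t$.
\end{proof}

Apply Lemma \ref{corr} with control (I), and then Lemma \ref{glue} with $F=0$. We find that $V$ and $\zeta_t$ are of class $C^{s,\beta}$ on $M$, uniformly in $t$, with zero $s$-jet on $E$. The spatial derivatives of $\zeta_t$ up to order $s$ are continuous in $(t,x)$, because they are smooth in $[0,1]\times\Omega$ and tend to zero at $E$ uniformly in $t$.

For vector fields put
\[
Z=W_1-V .
\]
This field has class $C^{s,\beta}$, is smooth and divergence-free in $\Omega$, and has the $s$-jet of $W$ on $E$. In particular $\dv Z=0$ on $E$ as well.

For diffeomorphisms let $\Phi_t$ be the flow of $\zeta_t$ and put
\[
h=w_1\circ\Phi_1 .
\]
By (N3), $\Phi_t\in\Diff^{s,\beta}(M)$. It has the $s$-jet of the identity on $E$, preserves $\Omega$, and is smooth there. In $\Omega$,
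\[
\frac d{dt}\,\Phi_t^*\big((1+t\theta_1)\omega\big)=\Phi_t^*\big(\theta_1\omega-d\,\iota_V\omega\big)=0 ,
\]
so $h^*\omega=\Phi_1^*((1+\theta_1)\omega)=\omega$ there. On $E$ the map $h$ has the $s$-jet of $w$, so $Jh=Jw=1$. Thus $h\in\Diff_\mu^{s,\beta}(M)$, and $h$ is smooth in $\Omega$.

\subsection{Choice of the parameters}\label{s33}

For the first assertion of Proposition \ref{core}, take $\sigma=\infty$. If $s=\infty$, then $u_1=u$. If $s<\infty$, the control in (I) that is independent of $\eta$ gives
\[
\|u_1-u\|_s\le Ca(\eta)\longrightarrow0\qquad(\eta\to0).
\]
In both cases \eqref{ass} holds for all small $\eta$, with a fixed $m$, and the construction applies.

If moreover $v=0$ and $s<\infty$, this control is full. Lemmas \ref{smooth}, \ref{corr} and \ref{glue} then show that, as $\eta\to0$, the functions $u_1-u$, $V$ and $\zeta_t$ tend to zero in $C^s$ and stay bounded in $C^{s,\beta}$. By (N1) and (N3), the same is true of $h-w$ and of $Z-W$. This proves (b).

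For (a), take $\eta=1$ and $\sigma$ as in (II). Lemmas \ref{smooth} and \ref{glue} give $\|u_1\|_{r,\alpha}\le Ce$. For diffeomorphisms with $\epsilon_0$ small, it follows that $\|w_1-\Id\|_{r,\alpha}\le Ce$, that \eqref{ass} holds with $m=1/2$, and that $a(1)\le1$. Lemmas \ref{corr} and \ref{glue} now give
\[
\|V\|_{r,\alpha},\ \|\zeta_t\|_{r,\alpha}\le Ce,\qquad C=C(M,r).
\]
For vector fields this yields $\|Z\|_{r,\alpha}\le Ce$. For diffeomorphisms, (N3) gives $\|\Phi_1-\Id\|_{r,\alpha}\le Ce$, and we conclude by applying (N1) to
\[
h-\Id=(w_1-\Id)\circ\Phi_1+(\Phi_1-\Id).
\]
Proposition \ref{core} is proved.\qed

\begin{rem}\label{local}
The construction changes nothing outside $\Omega$, and it uses the injectivity of $w_1$ only to conclude that $h$ is injective. It therefore applies, with $\pi=\Id$ and $v=0$, to a $C^k$ map $g$ of the unit ball of $\R^n$ into $\R^n$ with $\det Dg=1$, and to any open set $\Omega$ relatively compact in the ball. So $g$ can be made $C^\infty$ in $\Omega$ by a conservative, $C^k$-small perturbation that vanishes outside $\Omega$. This answers the Question in \cite[Section 4]{T1}.
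\end{rem}

\section{Linearized conservative Franks lemma}

Since the constants of Theorem \ref{th2} do not depend on $\Omega$, it can be applied directly on arbitrarily small balls. The next result extends \cite[Theorem 8]{T1} to the classes $C^k$ and $C^{k,1}$, and frees its constant from the regularity.

\begin{thm}\label{th6}
Given $L$, there are $C,\epsilon>0$, depending only on $M$ and $L$, with the following property. Consider
\begin{itemize}
\item[-] $f\in\Diff_\mu^{s,\beta}(M)$ with $\|f\|_1\le L$, and $0<e\le\epsilon$;
\item[-] a finite set $\Sigma\subset M$ and a neighbourhood $U$ of $\Sigma$;
\item[-] for each $x\in\Sigma$, charts of the atlas around $x$ and $f(x)$, and $A_x\in SL(n,\R)$ with $\|A_x-Df(x)\|<e$ in these charts.
\end{itemize}
Then there is $h\in\Diff_\mu^{s,\beta}(M)$ such that:
\begin{enumerate}
\item $h(y)=f(x)+A_x(y-x)$ near each $x\in\Sigma$, in the chosen charts;
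\item $h=f$ in $U^c$;
\item $\|h-f\|_1\le Ce$.
\end{enumerate}
\end{thm}

\begin{proof}
Work in the chosen charts, and let $g$ be the affine map in (1) near each $x\in\Sigma$. For small $t$, the coordinate balls $B(x,4t)$ have disjoint closures contained in $U$, and on them $|Dg-Df|\le2e$ and $|g-f|\le8et$.

Take $\xi$ equal to $1$ on the balls $B(x,2t)$ and to $0$ outside the balls $B(x,3t)$, with $|\nabla\xi|\le2/t$. Put $w=f+\xi(g-f)$. Then $\|w-f\|_1\le Ce$, so $w$ is a diffeomorphism if $\epsilon$ is small.

Let $\Omega$ be the union of the shells $t<|y-x|<4t$. The function $\theta=Jw-1$ is bounded by $Ce$. It is supported in the shells $S_x=\{2t\le|y-x|\le3t\}$, on which $\delta\ge t/C$. By Fact \ref{f2}, $w$ and $f$ give each $B(x,4t)$ the same image, so $\int_{S_x}\theta\,d\mu=0$. The shell $S_x$ is connected because $n\ge2$. The Poincar\'e inequality at scale $t$ gives
\[
\Big|\int_{S_x}\theta\phi\,d\mu\Big|\le Cet\int_{S_x}|\nabla\phi|\,d\mu\le Ce\int_{S_x}\delta\,|\nabla\phi|\,d\mu .
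\]
Hence $\Lambda_1(\theta,\Omega)\le Ce$. Apply Theorem \ref{th2}(2) with $r=1$ and $\alpha=0$.
\end{proof}

\section{Appendix}

\subsection{Norms of vector fields and maps}\label{s51}

Fix a finite atlas of volume preserving charts onto Euclidean balls, each of which extends to a neighbourhood of the closed ball. For a function $F$, let $|F|_j(x)$ be the largest modulus at $x$ of its partial derivatives of order at most $j$, in the charts containing $x$. Up to a constant factor, any one of these charts suffices. Put $\|F\|_k=\|F\|_{k,0}=\sup|F|_k$. For $0<\gamma\le1$, the norm $\|F\|_{k,\gamma}$ adds the largest $\gamma$-H\"older seminorm, in the charts, of the derivatives of order $k$. A subscript $U$ restricts the norm to $U$.

We use the following standard facts for $k\ge1$ and $0\le\gamma\le1$; see \cite[Chapters 12 and 16]{CDK}. The constants depend only on $M,k,L$.
\begin{enumerate}
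\item[(N1)] $\|FG\|_{k,\gamma}\le C\|F\|_{k,\gamma}\|G\|_{k,\gamma}$, and $\|F\circ f\|_{k,\gamma}\le C\|F\|_{k,\gamma}$ if $\|f\|_{k,\gamma}\le L$. Composition is continuous in $C^k$. If $f:M\to M$, $\|f\|_{k,\gamma},\|z\|_{k,\gamma}\le L$ and $|z|\le\epsilon_M$, then $\|\pi(f+z)-f\|_{k,\gamma}\le C\|z\|_{k,\gamma}$.
\item[(N2)] $\Diff^{k,\gamma}(M)$ is a group, and $\Diff^1(M)$ is open in $C^1(M,M)$. If $f\in\Diff_\mu^{k,\gamma}(M)$ and $\|f\|_{k,\gamma}\le L$, then $\|f^{-1}\|_{k,\gamma}\le C$, and every $C^1$ map $w:M\to M$ with $\|w-f\|_1\le1/C$ is a diffeomorphism.
\item[(N3)] Let $\zeta_t$, $0\le t\le1$, be vector fields whose spatial derivatives up to order $k$ are continuous in $(t,x)$, with $\|\zeta_t\|_{k,\gamma}\le A\le L$. Then their flow consists of $C^{k,\gamma}$ diffeomorphisms, and $\|\Phi_t-\Id\|_{k,\gamma}\le CA$.
\end{enumerate}

\subsection{Whitney covers and local estimates}\label{s52}

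The function $\rho$ of Section \ref{s3} is $1$-Lipschitz, is positive exactly in $\Omega$, and satisfies $\rho\le\dist(\cdot,E)$. For a small $c=c(M)$, take a maximal family of points $x_i\in\Omega$ such that the balls $B(x_i,c\rho_i/5)$ are disjoint. Then the balls $B(x_i,c\rho_i/2)$ cover $\Omega$. Put $B_i=B(x_i,c\rho_i)$. The usual Whitney construction provides the following objects, with constants independent of $\Omega$ and $\eta$.
\begin{enumerate}
\item[(W1)] Functions $\psi_i,b_i\in C_c^\infty(B_i)$ with $\sum\psi_i=1$ in $\Omega$, $\int b_i\,d\mu=1$, $|\psi_i|_j\le C_j\rho_i^{-j}$ and $|b_i|_j\le C_j\rho_i^{-n-j}$.
\item[(W2)] Open coordinate cubes $Q_i$, centred at $x_i$ and of side comparable to $\rho_i$, such that $Q_i$ contains every $B_l$ that meets $B_i$, and $\rho_i/2\le\rho\le2\rho_i$ on $Q_i$.
\end{enumerate}
To obtain (W2), first fix the ratio of the side to $c\rho_i$ so large that $Q_i\supset B(x_i,6c\rho_i)$, and then take $c$ small. By comparison of volumes, the cubes are locally finite in $\Omega$, and each meets a bounded number of others.

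\begin{lem}\label{glue}
Let $F\in C^k(M)$, and let $F_1$ be smooth in $\Omega$ and equal to $F$ on $E$. Suppose that for some nondecreasing function $a$ we have in $\Omega$
\[
|F_1-F|_j\le a(\rho)\rho^{k-j}\quad(j\le k),\qquad|F_1|_{k+1}\le a(\rho)/\rho .
\]
\begin{enumerate}
\item If $a(0^+)=0$, then $F_1\in C^k(M)$, it has the $k$-jet of $F$ on $E$, and $\|F_1-F\|_k\le a(\eta)$.
\item If $F_1\in C^k(M)$ has the $k$-jet of $F$ on $E$, and $a(t)\le At^\gamma$ with $0\le\gamma\le1$, then $\|F_1\|_{k,\gamma}\le C(M,k)(A+\|F\|_{k,\gamma})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=F_1-F$. In (1), a derivative of $G$ of order $j\le k$ is $o(\dist(\cdot,E)^{k-j})$ in $\Omega$. Extended by zero it is continuous, and if $j<k$ it is differentiable at the points of $E$, with derivative zero. Induction on $j$ proves (1).

In (2) only the H\"older seminorm, for $\gamma>0$, needs proof. Take distinct points $x,y$ in a chart, with $\rho(x)\ge\rho(y)$. If $|x-y|$ is less than a small fixed multiple of $\rho(x)$, then $\rho\ge\rho(x)/2$ on the segment $[x,y]$, and
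\[
|D^kF_1(x)-D^kF_1(y)|\le CA\rho(x)^{\gamma-1}|x-y|\le CA|x-y|^\gamma .
\]
Otherwise $|D^kG|\le CA|x-y|^\gamma$ at both points, and we use the seminorm of $F$.
\end{proof}

\begin{lem}\label{cube}
Let $Q=(0,1)^n$.
\begin{enumerate}
\item If $\theta\in C^\infty(\overline Q)$ and $\theta=\dv v$ in $Q$, then for every $p\ge1$
\[
\|\theta\|_p\le C_p\big(\sup|D^p\theta|+\sup|v|\big).
\]
\item There is a linear operator that assigns to each $\vartheta\in C_c^\infty(Q)$ of zero integral a field $V\in C_c^\infty(Q)$, with $\dv V=\vartheta$ and $\|V\|_p\le C_p\|\vartheta\|_p$ for every $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $T$ be the Taylor polynomial of $\theta$ of degree $p-1$ at the centre, so that $\|\theta-T\|_p\le C\sup|D^p\theta|$. The expression
\[
\sup\Big\{\Big|\int T\phi\Big|:\phi\in C_c^\infty(Q),\ \|\phi\|_1\le1\Big\}
\]
is a norm on the finite dimensional space of polynomials of degree less than $p$. It is at most $C\sup|v|+\sup|\theta-T|$, and (1) follows.

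(2) This is classical; see \cite[Lemma 9.8]{CDK}. Fix $b\in C_c^\infty(0,1)$ with integral $1$, and put
\[
\vartheta^{(l)}(x)=b(x_1)\cdots b(x_l)\int\vartheta(t_1,\dots,t_l,x_{l+1},\dots,x_n)\,dt_1\cdots dt_l .
\]
Then $\vartheta^{(0)}=\vartheta$ and $\vartheta^{(n)}=0$, and $\vartheta^{(l-1)}-\vartheta^{(l)}$ has zero integral in the variable $x_l$. Let the $l$-th component of $V$ be its primitive in $x_l$ starting from $0$.
\end{proof}

\subsection{Cuts and flows}

\begin{lem}\label{dual}
Let $\theta$ be continuous with compact support in $\Omega$.
\begin{enumerate}
\item $\Lambda_\kappa(\theta,\Omega)<\infty$ if and only if $\theta$ has zero integral on each component of $\Omega$. More precisely, for each compact $S\subset\Omega$ there are an open set $G$ with $S\subset G\Subset\Omega$ and a constant $C$ such that
\[
\Big|\int\theta\phi\,d\mu\Big|\le C\sup|\theta|\int_G|\nabla\phi|\,d\mu
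\]
for all such $\theta$ supported in $S$ and all $\phi$ smooth near $\overline G$.
\item If $\lambda>\Lambda_\kappa(\theta,\Omega)$, there is a measurable field $v$ with compact support in $\Omega$ such that $\dv v=\theta$ and $|v|\le\lambda\delta^\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For the necessity, take $\phi$ to be the indicator function of a component. For the converse, note that $S$ meets only finitely many components of $\Omega$. In each of them choose a connected, relatively compact, smooth domain containing the corresponding part of $S$. Let $G$ be the union of these domains, and apply the $L^1$ Poincar\'e inequality in each.

(2) Put $\Omega_l=\{\delta>1/l\}$. Suppose that for some $l$
\[
\Big|\int\theta\phi\,d\mu\Big|\le\lambda\int_{\Omega_l}\delta^\kappa|\nabla\phi|\,d\mu\qquad\text{for all }\phi\in C^\infty(\Omega).
\]
Then $\nabla\phi|_{\Omega_l}\mapsto-\int\theta\phi\,d\mu$ is a well defined functional of norm at most $\lambda$ on a subspace of the vector fields in $L^1(\Omega_l,\delta^\kappa\mu)$. The Hahn--Banach theorem gives the required $v$, vanishing outside $\Omega_l$.

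If there is no such $l$, we find $\phi_l\in C^\infty(\Omega)$ with
\[
\int\theta\phi_l\,d\mu=1,\qquad\int_{\Omega_l}\delta^\kappa|\nabla\phi_l|\,d\mu<1/\lambda .
\]
By (1), we may add a constant to $\phi_l$ on each component of $\Omega$, so that it has zero mean on a fixed small ball in that component. The Poincar\'e inequality on connected smooth subdomains then bounds $\phi_l$, for large $l$, in $W^{1,1}$ near any compact subset of $\Omega$. So a subsequence converges in $L^1_{\mathrm{loc}}(\Omega)$ to some $\phi\in BV_{\mathrm{loc}}(\Omega)$, with
\[
\int\theta\phi\,d\mu=1,\qquad\int_\Omega\delta^\kappa|D\phi|\le1/\lambda .
\]
The usual approximation by a locally finite partition of unity and mollification \cite[proof of Theorem 3.9]{AFP} applies unchanged with a continuous positive weight. It gives $\widetilde\phi_j\in C^\infty(\Omega)$ converging to $\phi$ in $L^1_{\mathrm{loc}}$, with $\limsup\int\delta^\kappa|\nabla\widetilde\phi_j|\,d\mu\le1/\lambda$. Hence $1\le\Lambda_\kappa(\theta,\Omega)/\lambda$, a contradiction.
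\end{proof}

\end{document}
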